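\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\dH{\dim_{\mathcal{H}}}
\def\dF{\dim_{\mathcal{F}}}
\def\dB{\overline{\dim}_{\mathcal{B}}\,}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dimension of Diophantine approximation: short proofs]{Dimension of Diophantine approximation: short proofs of two theorems of Li and Liu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu determined the Hausdorff dimension of a family of Diophantine sets in $\R^d$. We give a short proof of their theorem, under a weaker growth condition on the scales. It uses no primes, no separation of rational points and no Frostman measure. Instead we exhibit an explicit set of complementary box dimension whose sum with the given set has positive volume.

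We also give a short proof of their theorem on the line, which computes the Fourier dimension and provides one measure realizing both dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hausdorff dimension}

Write $\N_\delta(A)$ for the closed $\delta$-neighborhood of $A\subset\R^d$ in the maximum norm. By the work of Jarn\'ik \cite{Jar31} and Besicovitch \cite{Bes34} around 1930, for $\alpha\geq2$ the numbers lying in $\N_{q^{-\alpha}}(\Z/q)$ for infinitely many positive integers $q$ form a set of Hausdorff dimension $2/\alpha$. For examples in geometric measure theory one often needs an approximation at \emph{every} scale of a sparse sequence. In 1975 Kaufman and Mattila \cite{KM75} used sets of this kind, with many denominators allowed at each scale, to study projections. For sets with one denominator at each scale, see \cite[Example 4.7]{Fal14} and \cite{HS,HW}.

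In 2024 Li and Liu \cite{LL} placed the two constructions in a single family. Given $\gamma,\beta_1,\dots,\beta_d\geq0$ and a real number $q>1$, put
$$R_q:=\bigcup_{1\leq H\leq q^\gamma}\frac{\Z}{Hq^{\beta_1}}\times\cdots\times\frac{\Z}{Hq^{\beta_d}},$$
where $H$ always denotes an integer. Their main theorem, on which their examples for projections and for the ABC sum-product problem rest, is contained in the following.

\begin{thm}\label{thm-H}
Let $\gamma,\beta_1,\dots,\beta_d\geq0$ with $0<\gamma+\beta_j<1$ for each $j$, and let $\{q_i\}$ be any increasing sequence in $(1,\infty)$ with
\begin{equation}\label{growth}
\log q_i/\log q_{i-1}\to\infty.
\end{equation}
Then $E:=\bigcap_i\N_{q_i^{-1}}(R_{q_i})$ satisfies
$$\dH E=\min\{s,d\},\quad\text{where } s:=(d+1)\gamma+\sum_{j=1}^d\beta_j.$$
\end{thm}

In \cite[Theorem 1.1]{LL} the hypothesis is $q_i>\max\{q_{i-1}^{10di},\max_j q_{i-1}^{1/(\gamma+\beta_j)}\}$, which implies \eqref{growth}.

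The only earlier proof we know of is the one in \cite{LL}. It treats $\gamma=0$ and $\gamma>0$ separately. In the second case it restricts to prime $H$, counts and deletes close pairs of points, builds a Cantor set from the remaining ones, and estimates the mass of every ball. We avoid all these steps by using the inequality
\begin{equation}\label{sum-ineq}
\dH(E-K)\leq\dH E+\dB K,
\end{equation}
where $\dB$ is the upper box dimension (see \cite{Tri82} or \cite[Chapter 7]{Fal14}). It holds simply because, if $b>\dB K$ and $Q$ is a cube of small side $r$, then $Q-K$ is covered by at most $r^{-b}$ cubes of side $2r$. By Minkowski's theorem, most points can be moved close to $R_{q_i}$ by a small correction. We let $K$ consist of all sums of such corrections. Then $E-K$ has positive volume, and it only remains to bound the size of an explicit product set from above.

The ingredients have a history. Bounding the dimension of a Diophantine set through a sumset goes back to Erd\H{o}s's decomposition of a real number into two Liouville numbers \cite{Erd62}, and has been developed by Schleischitz \cite{Sch1,Sch2}. Keleti and M\'ath\'e \cite{KeM} proved that the Hausdorff dimension of any Borel set can be detected by additive complements in this way. Applying Minkowski's theorem and discarding small denominators is the standard way to prove ubiquity of rational points; see \cite{BDV06}, and \cite{WW21} for rectangles. Our contribution is to combine these ideas into a proof of Theorem \ref{thm-H}.

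\subsection{Fourier dimension}

Let $\M(E)$ be the set of nonzero finite Borel measures with compact support in $E$. For $E\subset\R$, the Fourier dimension $\dF E$ is the supremum of those $t\leq1$ for which some $\mu\in\M(E)$ obeys $|\hat\mu(\xi)|\lesssim|\xi|^{-t/2}$. In 1981 Kaufman \cite{Kau81} showed that the Fourier and Hausdorff dimensions of the Jarn\'ik--Besicovitch set agree. Li and Liu showed that in their family the two dimensions can be prescribed separately, and realized by the same measure. Since this is the other central result of \cite{LL}, we reprove it too.

For $\beta,\gamma\geq0$ with $s:=2\gamma+\beta\leq1$, define the set of denominators
$$\Lambda_q:=\begin{cases}
\{Hq^\beta:1\leq H\leq q^\gamma\}, & s<1,\\
\{pq^\beta:p\leq q^\gamma,\ p\text{ prime}\}, & s=1,\ \gamma>0,\\
\{q/\log q\}, & s=1,\ \gamma=0.
\end{cases}$$
Let $\PP_q$ be the set of primes in $[q^\gamma/2,q^\gamma]$.

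\begin{thm}\label{thm-F}
For a suitable increasing sequence $\{q_i\}$, the set
$$E:=\bigcap_i\bigcup_{L\in\Lambda_{q_i}}\N_{q_i^{-1}}\left(\frac{\Z}{L}\right)$$
satisfies $\dH E=s$ and $\dF E=2\gamma$, and some $\mu\in\M(E\cap[0,1])$ obeys
\begin{equation}\label{both}
\mu(B(x,r))\lesssim_\epsilon r^{s-\epsilon},\qquad|\hat\mu(\xi)|\lesssim_\epsilon|\xi|^{-\gamma+\epsilon}
\end{equation}
for all $\epsilon>0$, $x\in\R$, $0<r\leq1$ and $|\xi|\geq1$. If $\gamma>0$, then in addition
\begin{equation}\label{support}
\supp\mu\subset\bigcap_i\bigcup_{p\in\PP_{q_i}}\N_{q_i^{-1}}\left(\frac{\Z\backslash p\Z}{pq_i^\beta}\right).
\end{equation}
\end{thm}

This is \cite[Theorem 1.8]{LL}, with two adjustments that are needed at $\gamma=0$, where there is no prime $p\leq q^\gamma$. The set in \eqref{support} is then empty, so we place $\mu$ on $E$. If moreover $s=1$, the set $E$ of \cite{LL} is itself empty, and the third line in the definition of $\Lambda_q$ supplies a substitute. Polasek and Rela \cite{PR} obtain finer results for this last pair of dimensions by adapting the method of \cite{LL}.

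As in \cite{LL}, our measure is an infinite product of Kaufman's type (see also \cite{Blu98,Wol03}). The factors, including the removal of $p\Z$ that separates their bumps, are those of Li and Liu. The proof is shorter for two reasons. First, we show that each new factor is a small perturbation for the ball condition as well as for the Fourier transform. One telescoping sum then gives both halves of \eqref{both}, and no estimate involves more than one scale. Second, the bound $\dF E\leq2\gamma$, which in \cite{LL} requires a second infinite product, follows from a union bound. Here we borrow the method of Hambrook and Yu \cite{HY23} for limsup sets; see also Cai and Hambrook \cite{CH}.

\subsection*{Organization}
Theorem \ref{thm-H} is proved in Section \ref{sec-H} and Theorem \ref{thm-F} in Section \ref{sec-F}. The two sections are independent, and neither uses a result of \cite{LL}. Throughout, $|A|$ is the Lebesgue measure of a set $A$, cubes are parallel to the axes, and distances are taken in the maximum norm. The constant in $X\lesssim Y$ may depend on fixed parameters and fixed functions, but never on $q$.

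\section{Hausdorff dimension of the Li--Liu sets}\label{sec-H}

We prove Theorem \ref{thm-H}, starting with the upper bound. The part of $E$ in a unit cube is covered, for every $i$, by
$$\lesssim\sum_{1\leq H\leq q_i^\gamma}\prod_{j=1}^dHq_i^{\beta_j}\leq q_i^s$$
cubes of side $2/q_i$. Hence $\dH E\leq\min\{s,d\}$.

For the lower bound we may assume $s\leq d$. Indeed, if $s>d$, lowering $\gamma$ to $(d-\sum\beta_j)/(d+1)>0$ shrinks $E$, keeps the hypotheses and makes $s=d$. The inequality $s\leq d$ says that $\gamma\leq\sum_j(1-\gamma-\beta_j)$, so we can write
$$\gamma=w_1+\cdots+w_d,\qquad0\leq w_j\leq1-\gamma-\beta_j.$$
Fix $0<\epsilon<\min_j(\gamma+\beta_j)$ and put
$$c_j:=\gamma+\beta_j+w_j-\epsilon\in(0,1),\quad\text{so that}\quad\sum_jc_j=s-d\epsilon.$$

\subsection{One scale}

We use Minkowski's linear forms theorem \cite[Appendix B]{Cas57}: if $\ell_0,\dots,\ell_d$ are real linear forms on $\R^{d+1}$ of determinant $\pm1$, and $b_0,\dots,b_d>0$ have product $1$, then some nonzero integer vector satisfies $|\ell_0|\leq b_0$ and $|\ell_j|<b_j$ for $1\leq j\leq d$.

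\begin{lem}\label{lem-one-scale}
For each $q>1$ there is a set $B_q\subset\R^d$, of measure at most $4^dq^{-\epsilon}$ in every unit cube, such that for each $x\notin B_q$ some $a\in R_q$ satisfies $|x_j-a_j|\leq q^{-c_j}$ for all $j$.
\end{lem}

\begin{proof}
For every $x$, Minkowski's theorem gives a nonzero integer vector $(H,m_1,\dots,m_d)$ with $|H|\leq q^\gamma$ and
\begin{equation}\label{Minkowski}
|Hq^{\beta_j}x_j-m_j|<q^{-w_j},\qquad1\leq j\leq d.
\end{equation}
As $q^{-w_j}\leq1$, we have $H\neq0$, and we may take $H\geq1$.

Let $B_q$ be the set of $x$ for which \eqref{Minkowski} has a solution with $1\leq H\leq q^{\gamma-\epsilon}$. For fixed $H$, the $j$th inequality confines $x_j$ to a periodic set of period at most $1$ and density at most $2q^{-w_j}$. Such a set has measure at most $4q^{-w_j}$ in a unit interval. So $B_q$ has measure at most $q^{\gamma-\epsilon}\prod_j4q^{-w_j}=4^dq^{-\epsilon}$ in a unit cube. If $x\notin B_q$, then $H>q^{\gamma-\epsilon}$ in \eqref{Minkowski}, and we take $a_j=m_j/(Hq^{\beta_j})$.
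\end{proof}

Define the finite sets of corrections
$$D_{i,j}:=q_i^{-1}\Z\cap[-2q_i^{-c_j},2q_i^{-c_j}],\qquad D_i:=D_{i,1}\times\cdots\times D_{i,d},$$
and note that $\#D_{i,j}\leq5q_i^{1-c_j}$. Rounding $a-x$ in Lemma \ref{lem-one-scale} to a nearest point of $q_i^{-1}\Z^d$, we get
\begin{equation}\label{correction}
x\notin B_{q_i}\implies\dist(x+u,R_{q_i})\leq\frac1{2q_i}\ \text{ for some }u\in D_i.
\end{equation}

\subsection{An additive complement}

By \eqref{growth}, $q_i\geq q_{i-1}^2$ for large $i$. Therefore $i+\sum_{l<i}\log q_l\lesssim\log q_{i-1}=o(\log q_i)$, and $\sum_{l>i}q_l^{-c}\lesssim q_{i+1}^{-c}$ for each fixed $c>0$. Thus
\begin{equation}\label{sparse}
5^iq_1\cdots q_{i-1}=q_i^{o(1)},\qquad\sum_{l>i}q_l^{-c}=o(q_i^{-d}).
\end{equation}
In particular $\prod_{l<i}\#D_l=q_i^{o(1)}$, and we can fix $k$ so large that
\begin{gather}
\sum_{l>i}2q_l^{-c_j}\leq\frac1{2q_i}\quad\text{for all }i\geq k\text{ and all }j,\label{tail}\\
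\sum_{i>k}4^dq_i^{-\epsilon}\prod_{l<i}\#D_l<q_k^{-d}.\label{bad}
\end{gather}
Set
$$K:=\Big\{\sum_{i>k}u_i:u_i\in D_i\Big\}=K_1\times\cdots\times K_d,$$
where $K_j$ is formed in the same way from the sets $D_{i,j}$.

\begin{lem}\label{lem-large}
$|E-K|>0$.
\end{lem}

\begin{proof}
Let $S_k:=\{0\}$ and $S_i:=D_{k+1}+\cdots+D_i$ for $i>k$. By \eqref{bad}, the set
$$X:=\Big[-\frac1{2q_k},\frac1{2q_k}\Big]^d\ \Big\backslash\ \bigcup_{i>k}(B_{q_i}-S_{i-1})$$
has positive measure. Take $x\in X$ and put $y_k:=x$. If $i>k$ and $y_{i-1}\in x+S_{i-1}$ has been chosen, then $y_{i-1}\notin B_{q_i}$, so \eqref{correction} gives $y_i\in y_{i-1}+D_i$ within $1/(2q_i)$ of $R_{q_i}$.

By \eqref{tail}, the points $y_i$ converge to some $y\in x+K$ with $\dist(y,y_i)\leq1/(2q_i)$ for all $i\geq k$. Hence $\dist(y,R_{q_i})\leq1/q_i$ for $i>k$. The same holds for $i\leq k$, because $0\in R_{q_i}$ and $\dist(y,0)\leq1/q_k$. Thus $y\in E$, and $X\subset E-K$.
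\end{proof}

\begin{lem}\label{lem-small}
$\dB K_j\leq1-c_j$ for each $j$.
\end{lem}

\begin{proof}
Let $q_i^{-1}\leq r<q_{i-1}^{-1}$ with $i>k$. Group the sums in $K_j$ by their terms of index less than $i$. By \eqref{sparse} there are at most $\prod_{l<i}5q_l^{1-c_j}=q_{i-1}^{1-c_j+o(1)}$ groups, and by \eqref{tail} each lies in an interval of length $5q_i^{-c_j}$. So the number of intervals of length $r$ needed to cover $K_j$ is at most
$$q_{i-1}^{1-c_j+o(1)}\Big(1+\frac{5q_i^{-c_j}}{r}\Big)=q_{i-1}^{1-c_j+o(1)}+\frac{q_i^{-c_j+o(1)}}{r}\leq r^{-(1-c_j)-o(1)}.$$
In the last step we used $q_{i-1}<1/r$ for the first term and $1/q_i\leq r$ for the second.
\end{proof}

Combining Lemmas \ref{lem-large} and \ref{lem-small} with \eqref{sum-ineq}, we obtain
$$d=\dH(E-K)\leq\dH E+\sum_j(1-c_j)=\dH E+d-s+d\epsilon.$$
Letting $\epsilon\to0$ proves Theorem \ref{thm-H}.\qed

\section{Fourier dimension of the Li--Liu sets}\label{sec-F}

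We now prove Theorem \ref{thm-F}, so $s=2\gamma+\beta$. We first construct $\mu$, which gives the lower bounds for both dimensions, and then prove the upper bounds. Both steps use the Poisson summation formula: for $\phi\in C_0^\infty(\R)$ and $q,L>0$,
\begin{equation}\label{Poisson}
\frac qL\sum_{m\in\Z}\phi\Big(q\Big(x-\frac mL\Big)\Big)=\sum_{n\in\Z}\hat\phi\Big(\frac{nL}q\Big)e^{2\pi inLx}.
\end{equation}

\subsection{One measure for both dimensions}

If $s=0$, take $\mu=\delta_0$ and any increasing $q_i\to\infty$. So assume $s>0$. Fix a nonnegative $\phi\in C_0^\infty((-1,1))$ of integral $1$, let $q$ be large, and call the function in \eqref{Poisson} $T_L$. If $\gamma=0$, let $F_q:=T_L$, where $L$ is the only element of $\Lambda_q$. If $\gamma>0$, put $M:=q^\beta$ and
$$F_q(x):=\frac1{\#\PP_q}\sum_{p\in\PP_q}\frac{pT_{pM}(x)-T_M(x)}{p-1}=\sum_{p\in\PP_q}\sum_{m\in\Z\backslash p\Z}\frac{q\,\phi\big(q(x-\frac m{pM})\big)}{\#\PP_q\,(p-1)M}.$$

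In both cases $F_q$ is a sum of nonnegative bumps of radius $1/q$, mass $\lesssim q^{-s}\log q$ and height $\lesssim q^{1-s}\log q$, whose centers are $q^{-s}$-separated. For $\gamma=0$ this holds because $q^s/\log q\leq L\leq q^s$. For $\gamma>0$ it holds because $\#\PP_q\gtrsim q^\gamma/\log q$ by the prime number theorem, and because distinct reduced fractions $m/p$ and $m'/p'$ differ by at least $1/(pp')\geq q^{-2\gamma}$.

\begin{lem}\label{lem-perturb}
Let $g\in C_0^\infty((0,1))$, $0<\theta<1$ and $\delta>0$. For all large $q$, the function $f:=g\cdot(F_q-1)$ satisfies
\begin{equation}\label{perturb-ball}
\Big|\int_If\Big|\leq\delta|I|^{\theta s}\quad\text{for all intervals }I\subset[0,1],
\end{equation}
and, if $\gamma>0$,
\begin{equation}\label{perturb-decay}
|\hat f(\xi)|\leq\delta(1+|\xi|)^{-\theta\gamma}\quad\text{for all }\xi\in\R.
\end{equation}
\end{lem}

\begin{proof}
An interval $I$ of length $r\leq1$ meets at most $3+rq^s$ bumps, so
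$$\Big|\int_I(F_q-1)\Big|\lesssim r+(3+rq^s)\min\{1,rq\}\,q^{-s}\log q\lesssim r^s\log q,$$
where we used $\min\{1,rq\}\leq(rq)^s$. On the other hand, $T_L$ is nonnegative with period $1/L$ and mean $1$, so $|\int_I(T_L-1)|\leq1/L$. By the definition of $F_q$ this gives
$$\Big|\int_I(F_q-1)\Big|\lesssim q^{-\gamma-\beta}\log q.$$
A geometric mean of the two bounds is $r^{\theta s}q^{-(1-\theta)(\gamma+\beta)}\log q$. This applies to every subinterval of $I$ as well, so after integration by parts the weight $g$ costs only a factor $\|g\|_\infty+\|g'\|_1$. As $\gamma+\beta>0$, \eqref{perturb-ball} follows.

Now let $\gamma>0$. By \eqref{Poisson},
$$F_q(x)-1=\sum_{n\neq0}a_ne^{2\pi inMx},\qquad a_n=\frac{\hat\phi(nM/q)}{\#\PP_q}\sum_{p\in\PP_q}\frac{p\mathbf 1_{p\mid n}-1}{p-1}.$$
At most $\log_2|n|$ primes divide $n$, and each contributes $1$ to the last sum. The other primes contribute $O(1)$ in total. With $\eta:=(1-\theta)\gamma/2$, that sum is therefore $O(|nM|^\eta)$. Since $|\hat\phi(u)|\lesssim|u|^{-(\gamma-\eta)}$, we get
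$$|a_n|\lesssim|nM|^{-\theta\gamma}\,q^{-\eta}\log q.$$
Finally $\hat f(\xi)=\sum_{n\neq0}a_n\hat g(\xi-nM)$ and $1+|\xi|\leq2|nM|(1+|\xi-nM|)$, whence
$$(1+|\xi|)^{\theta\gamma}|\hat f(\xi)|\lesssim q^{-\eta}\log q\,\sum_{n}(1+|\xi-nM|)\,|\hat g(\xi-nM)|.$$
The sum is bounded uniformly in $\xi$ and $M\geq1$, because $\hat g$ decays rapidly. This proves \eqref{perturb-decay}.
\end{proof}

Start from a nonnegative $g_0\in C_0^\infty((0,1))$ of integral $1$, and $q_0:=2$. For $i\geq1$, choose $q_i>q_{i-1}+1$ by Lemma \ref{lem-perturb} with
$$g=g_{i-1},\qquad\theta=\theta_i:=\frac i{i+1},\qquad\delta=4^{-i},$$
and set $g_i:=g_{i-1}F_{q_i}\geq0$. By \eqref{perturb-ball}, the primitives $\int_0^xg_i$ converge uniformly. Their limit is the continuous distribution function of a measure $\mu$ on $[0,1]$ of mass at least $2/3$. Since $\mu$ is the weak limit of $g_i\,dx$, its support lies in every $\supp F_{q_i}$. Thus $\mu\in\M(E)$, and \eqref{support} holds if $\gamma>0$.

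For any fixed $k\geq1$, summing \eqref{perturb-ball} and \eqref{perturb-decay} over $i>k$ gives
$$\mu(I)\leq\|g_k\|_\infty|I|+|I|^{\theta_ks},\qquad|\hat\mu(\xi)|\leq|\widehat{g_k}(\xi)|+(1+|\xi|)^{-\theta_k\gamma},$$
the second when $\gamma>0$. As $g_k\in C_0^\infty$ and $\theta_k\to1$, we obtain \eqref{both}, whose second half is trivial when $\gamma=0$. Consequently $\dF E\geq2\gamma$, and $\dH E\geq s$ by the mass distribution principle \cite[Chapter 4]{Fal14}.

\subsection{The upper bounds}

For large $q$, every $L\in\Lambda_q$ is at least $1$, and
\begin{equation}\label{Lambda}
\#\Lambda_q\leq q^\gamma,\qquad\sum_{L\in\Lambda_q}L\leq q^s,\qquad\sum_{L\in\Lambda_q}L=o(q).
\end{equation}
When $s=1$ and $\gamma>0$, the last bound holds because the primes have density zero. By the middle bound, the part of $E$ in a unit interval is covered by $\lesssim q_i^s$ intervals of length $2/q_i$. So $\dH E\leq s$.

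Suppose $\dF E>2\gamma$. Then some $\nu\in\M(E)$ satisfies $|\hat\nu(\xi)|\lesssim|\xi|^{-\sigma}$ with $\gamma<\sigma\leq1/2$. Integrate \eqref{Poisson} against $\nu$, this time with $\phi\geq\mathbf 1_{[-1,1]}$. The function $h(u):=u^{-\sigma}(1+u)^{-1}$ is decreasing and integrable on $(0,\infty)$, so
$$\nu\Big(\N_{q^{-1}}\Big(\frac\Z L\Big)\Big)\lesssim\frac Lq+q^{-\sigma}\,\frac Lq\sum_{n\geq1}h\Big(\frac{nL}q\Big)\lesssim\frac Lq+q^{-\sigma}.$$
Take $q=q_i$ and sum over $L\in\Lambda_{q_i}$. By \eqref{Lambda}, $\nu(E)\lesssim o(1)+q_i^{\gamma-\sigma}\to0$, a contradiction. Hence $\dF E\leq2\gamma$, and Theorem \ref{thm-F} is proved.\qed

\end{document}
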